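\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}\def\G{\mathbb{G}}\def\P{\mathbb{P}}\def\Z{\mathbb{Z}}
\def\AA{\mathcal A}\def\CC{\mathcal C}\def\DD{\mathcal D}\def\II{\mathcal I}
\def\OO{\mathcal O}\def\PP{\mathcal P}\def\SS{\mathcal S}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}\DeclareMathOperator{\rk}{rk}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{All Bridgeland chambers for elliptic quartics, and stable pairs for intersections of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

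\begin{abstract}
Gallardo, Lozano Huerta and Schmidt described the wall crossings for elliptic quartics in $\P^3$ along one path of stability conditions. We determine the walls on the whole part of the Bayer--Macr\`i--Stellari family where the ideal sheaf of such a curve can be stable. There are eight non-empty moduli spaces, three of which are not on the path. One of them is non-reduced and has three components. We also extend the geometric conclusion of their theorem to every dimension. The space of stable pairs with the Hilbert polynomial of an intersection of two quadrics in $\P^N$ consists of two smooth components meeting transversally.
\end{abstract}

\maketitle

\section*{Introduction}

Wall crossing builds a Hilbert scheme out of a simpler variety in small steps. On the plane the walls for a given class are nested, so a single path sees all of them. On $\P^3$ walls can cross. The computations for space curves in \cite{Sch15,GLS,Rez21,AG23,MY25} stay close to the locus where Bridgeland stability can be compared with tilt stability. Away from that locus, Jardim and Maciocia \cite{JM22} found all walls for null correlation sheaves in one region of a two dimensional slice, and \cite{JLMM} contains finiteness results for $\alpha$ bounded away from zero.

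Let $v=(1,0,-4,8)$ be the Chern character of the ideal sheaf of an elliptic quartic. Theorem A of Gallardo, Lozano Huerta and Schmidt \cite{GLS} provides a path along which the moduli spaces are
\[
\emptyset,\quad M_1=\G(1,9),\quad M_2,\quad M_3,\quad M_4,\quad M_5=\Hilb^{4t}(\P^3).
\]
Here $M_2$ is a blow up of $M_1$. Each later space has two components, and the principal one, $\Hilb_1^{4t}$, is a blow up of $M_2$. We strengthen this theorem in two directions: we remove the restriction to a path, and we find the form its conclusion takes in $\P^N$.

To state the results we use polynomials as coordinates, following Li \cite{Li25}. Pair $K_0(\P^3)$ with real polynomials of degree at most three by $\pr{E}{x^i}=i!\ch_i(E)$, so that $\pr{\OO(k)}{f}=f(k)$. Up to the action of $\widetilde{\mathrm{GL}}{}^+_2(\mathbb R)$, the stability conditions of Bayer, Macr\`i and Stellari \cite{BMS16} have central charge $-\pr{\cdot}{P}+i\pr{\cdot}{q}$. Here $P$ is a monic cubic and $q$ is a monic quadratic whose roots strictly interlace those of $P$. All conditions used in \cite{GLS} are of this form. Stability for the class $v$ depends only on the unique monic $p$ in the span of $P$ and $q$ with $\pr vp=0$. We have
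\[
p=(x+2)(x+4)(x-a)-bx \qquad\text{or}\qquad p=x^2+(6+\kappa)x+8,
\]
and regard the second polynomial as the point at infinity of the line $b=\kappa a$. Let $t_1<t_2<t_3\le\infty$ be the roots of $p$, and put
\[
\Omega=\{p: t_2<0\}.
\]
No ideal sheaf of class $v$ is stable outside $\Omega$ (Lemma \ref{lem:omega}).

\begin{thmA}
Let $p\in\Omega$. Semistable objects of class $v$ exist if and only if $p$ has no root in $(-4,-2)$. Strictly semistable objects exist exactly on the closures in $\Omega$ of the following seven sets.
\begin{center}
\begin{tabular}{c|l|l}
$W_1$ & $b=0$ & $a\notin[-4,-2]$\\
$W_2$ & $b=a+3$ & $a<-8$ or $a>-1$\\
$W_3$ & $b=3a+15$ & $a<-14$\\
$W_4$ & $b=3a+9$ & $a<-14$\\
$W_5$ & $b=3a+3$ & $a<-14$ or $a>-4/7$\\
$W_6$ & line at infinity & $\kappa>3$\\
$W_7$ & $a=0$ & $3<b<8$
\end{tabular}
\end{center}
There are exactly eight chambers with non-empty moduli space.
\begin{enumerate}
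\item Five chambers $\CC_1,\dots,\CC_5$ carry the spaces $M_1,\dots,M_5$.
\item The chamber $\CC_6$ is given by $a>0$ and $b>3a+3$.
\item The chambers $\CC_7$ and $\CC_8$ are the parts of $\{-1<t_2<t_3<0\}$ where $b>a+3$ and $b<a+3$, respectively.
\end{enumerate}
The chambers $\CC_1,\CC_2,\CC_6,\CC_7,\CC_8$ surround the point $(a,b)=(0,3)$ in this order. The ideal sheaf of every complete intersection of two quadrics is stable in all eight chambers.
\end{thmA}

Write $M_i$ for the moduli space in $\CC_i$, and call the closure of the locus of complete intersections its principal component. Two components \emph{meet transversally} if the space is formally isomorphic to a reduced union of two linear subspaces along their intersection.

\begin{thmB}
The three remaining moduli spaces are as follows.
\begin{enumerate}
\setcounter{enumi}{5}
\item $M_6$ is the space of stable pairs. It has two smooth components meeting transversally. The principal one is isomorphic to $\Hilb_1^{4t}$. The other is a $\P^{12}$-bundle over the variety of length two subschemes in a plane.
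\item $M_7$ has three irreducible components, of dimensions $16$, $19$ and $19$. With its reduced structure, the principal one is isomorphic to $\Hilb_1^{4t}$. The space $M_7$ is generically reduced, but it is non-reduced along the $16$-dimensional intersection of the other two components.
\item $M_8$ has two smooth components meeting transversally. The principal one is isomorphic to $M_2$. The other is a $\P^{12}$-bundle over $\G(1,3)\times(\P^3)^\vee$.
\end{enumerate}
\end{thmB}

In particular, the whole family of \cite{BMS16} produces only three compactifications of the space of elliptic quartics in its chambers: $\G(1,9)$, $M_2$ and $\Hilb_1^{4t}$.

Avritzer and Vainsencher \cite{VA92,AV99} showed that the principal component of the Hilbert scheme of intersections of two quadrics in $\P^N$ is a double blow up of a Grassmannian. The statement that there is just one other component fails already for $N=4$ (see Section \ref{sec:higher}). It is the space $M_6$ that generalizes. A \emph{stable pair} is a pure sheaf with a section whose cokernel has smaller dimension. Stable pairs have projective moduli spaces \cite{LeP93}.

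\begin{thmC}
For every $N\geq3$, the moduli space of stable pairs on $\P^N$ with the Hilbert polynomial of a complete intersection of two quadrics has exactly two components. They are smooth and meet transversally. The first is a double blow up, with smooth centers, of the Grassmannian of pencils of quadrics. The second is the projective bundle of flags $Z\subset S\subset V$, where $V$ is a hyperplane, $Z$ is a complete intersection of type $(1,2)$ in $V$, and $S$ is a quartic hypersurface in $V$. The components meet along the last exceptional divisor.
\end{thmC}

Two things are not done here. We do not treat $t_2\geq0$, which by duality contains the analogous problem for quartic curves of genus $-15$. For $N\geq4$ we do not claim that the space in Theorem C is a Bridgeland moduli space.

\subsection*{Ingredients}
The description of stability by real-rooted polynomials, in which walls become lines, is due to Li \cite{Li25}. The spaces $M_1,\dots,M_5$ and the walls in tilt stability are taken from \cite{GLS}. The wall $W_6$ is the DT/PT wall of \cite{Bay09,JLMM}. Rezaee \cite{Rez21} and Ma and Yang \cite{MY25} reached spaces of stable pairs by wall crossing for other curves.

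The main difficulty is the unbounded region where $t_1$ and $t_2$ nearly coincide, that is, where $\alpha$ is small. There we bound the cohomology sheaves of a semistable object. One possibility survives, and we exclude it because it would make the Bayer--Macr\`i--Toda inequality too close to an equality. Feyzbakhsh and Thomas exploit near equality in a related way in \cite{FT21}. Where $t_2$ and $t_3$ are close, we use Beilinson's theorem and Macaulay's growth bound. Theorems B and C both come from two explicit equations for a family of complexes.

\subsection*{Organization}
Section 1 fixes conventions. Sections 2 and 3 find the walls on the two sides of the line at infinity. Section 4 completes the proofs of Theorems A and B, and Section 5 proves Theorem C.

\subsection*{Notation}
The ground field is $\C$.
\begin{center}
\begin{tabular}{rl}
$\delta_t$ & the real class with $\pr{\delta_t}{f}=f(t)$, so that $v=2\delta_{-2}-\delta_{-4}$\\
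$\Delta$ & the discriminant $\ch_1^2-2\ch_0\ch_2$\\
$V$, $L$, $Q$ & a hyperplane, a linear space of codimension two, a point\\
$R_d$, $I_{L,d}$ & forms of degree $d$, and those vanishing on $L$
\end{tabular}
\end{center}

\section{Preliminaries on Stability Conditions}

The \emph{moments} of a class $w$ at $\beta$ are $w_i=\pr{w}{(x-\beta)^i}$. Line bundles generate $K_0(\P^3)$, so integer valued polynomials pair integrally with it. Hence for $\beta\in\Z$ the moments are integers with $w_2\equiv w_1 \pmod 2$ and $w_3\equiv w_1\pmod 6$. For all $s,s'$ we have
\begin{equation}\label{eq:disc}
\Delta(w)=\pr{w}{x-s}\pr{w}{x-s'}-w_0\pr{w}{(x-s)(x-s')}.
\end{equation}

We use the categories $\Coh^\beta$ and the tilt slopes $\nu_{\alpha,\beta}$ of \cite{BMT14}, normalized as in \cite[Section 1]{GLS}. The following facts are from \cite{BMT14,Mac14,BMS16}. Let $F$ be $\nu_{\alpha,\beta}$-semistable of finite slope. Then $\Delta(F)\geq0$, and $F$ is semistable along the semicircle through $(\alpha,\beta)$ with center $\beta+\nu_{\alpha,\beta}(F)$. If $\rho<\omega$ are its endpoints, then
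\begin{equation}\label{eq:tiltclass}
[F]=\gamma\,\delta_\omega-\gamma'\delta_\rho-e\,[\OO_Q],\qquad \gamma,\gamma',e\geq0.
\end{equation}
Here $e\geq0$ is the Bayer--Macr\`i--Toda inequality. If $F$ is unstable along slightly smaller semicircles, then it is an extension of two objects of smaller discriminant that are semistable along the given one. If $F$ is semistable for arbitrarily small $\alpha$, then its moments at $\beta$ satisfy
\begin{equation}\label{eq:bmt}
w_1w_3\leq w_2^2.
\end{equation}
Suppose that $\beta\in\Z$ and $w_1=1$. Then semistability means that there is no non-zero subobject with $w_1=0$, so it does not depend on $\alpha$. If moreover $w_0=0$, then $F$ is a twisted ideal sheaf of points in a plane and $w_3\leq(1+3w_2^2)/4$, by \cite[Lemma 2.2]{GLS}.

Let $q=(x-s_1)(x-s_2)$, $s_1<\beta<s_2$ and $\alpha^2=-q(\beta)$. The slope $\pr{\cdot}{q}/\pr{\cdot}{x-\beta}$ is $2\nu_{\alpha,\beta}$ plus a constant. Let $\AA_q$ be the tilt of $\Coh^\beta$ at the value zero of this slope. It does not depend on $\beta$. Indeed, a shifted tilt semistable object in $\AA_q$ stays in $\AA_q$ when $\beta$ moves slightly. If it pairs non-trivially with $q$, this is continuity of tilt stability. Otherwise it is zero dimensional or semistable along the semicircle of $q$. So the $\AA_q$-cohomology of any complex is locally constant in $\beta$.

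By \cite[Theorem 8.2]{BMS16}, the pairs $\sigma_{P,q}=(\AA_q,-\pr\cdot P+i\pr\cdot q)$ with $q$ interlacing $P$ form a continuous family of stability conditions. We use the usual properties of walls \cite[Section 9]{Bri08}. Stability is open and semistability is closed. Hence an object that is stable at one point of a connected family, and nowhere strictly semistable, is stable throughout. Near a given $\sigma_0$, the stable objects of class $v$ are the $\sigma_0$-semistable ones that are not destabilized by a subobject of the same $\sigma_0$-phase.

For a monic cubic $p$ with roots $t_1<t_2<t_3$, let $\SS(p)$ be the category of $\sigma_{p,q}$-semistable objects of phase $1/2$. These are the $E\in\AA_q$ with $\pr Ep=0$ all of whose subobjects satisfy $\pr{\cdot}{p}\leq0$. The category does not depend on $q$ \cite{Li25}: stable factors of phase $1/2$ remain stable of that phase when $q$ varies. Letting $q$ tend to $p/(x-t_i)$ gives
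\begin{equation}\label{eq:pos}
\pr{E}{p/(x-t_i)}\geq0,\quad\text{that is,}\quad [E]=c_1\delta_{t_1}-c_2\delta_{t_2}+c_3\delta_{t_3}\ \text{ with } c_i\geq0,
\end{equation}
for $E\in\SS(p)$. Line bundles are always stable, and up to shift they are the only stable objects with class proportional to some $\delta_k$, $k\in\Z$ \cite[Section 4]{Sch15}. The $\sigma_{p,q}$-phase of $\OO(k)$ lies in $(-2,1)$, increases with $k$, and passes $-3/2$, $-1/2$, $1/2$ at $k=t_1,t_2,t_3$.

\begin{lem}\label{lem:minimal}
Let $E\in\SS(p)$, and let $q=(x-s_1)(x-s_2)$ interlace $p$. Assume that $\pr Eq$ is the least positive value of $\pr\cdot q$ on $K_0(\P^3)$. Then $\Delta(E)\geq0$, and the moments of $E$ at $s_1$ satisfy \eqref{eq:bmt}.
\end{lem}
\begin{proof}
By minimality, $E$ is $\sigma_{P,q}$-semistable exactly when it has no non-zero subobject with $\pr\cdot q=0$. This does not involve $P$. So $E\in\SS(p')$ for all monic cubics $p'$ with $p'(s_1)>0>p'(s_2)$ and $\pr E{p'}=0$. By continuity, $\pr E{p'/(x-t)}\geq0$ for every root $t$ of
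\[
p'=(x-s_1)\bigl((x-s_2)(x-u)-\lambda\bigr),\qquad\lambda\geq0,
\]
where $u=u_0-\lambda w_1/\pr Eq$ is fixed by $\pr E{p'}=0$. By \eqref{eq:disc}, the number $\pr E{p'/(x-s_1)}$ is affine in $\lambda$ with slope $\Delta(E)/\pr Eq$. Thus $\Delta(E)\geq0$. For $\lambda=0$ we get $w_2^2-w_1w_3=\pr Eq\pr E{(x-s_1)(x-u)}\geq0$.
\end{proof}

From now on $\pr vp=0$. For cubic $p$ we record
\[
p(0)=-8a,\quad p(-1)=b-3a-3,\quad p(-2)=2b,\quad p(-3)=3b+a+3,\quad p(-4)=4b.
\]
If $b\neq0$, the numbers $r_i=(t_i+2)/(t_i+4)$ satisfy $r_1r_2r_3=1/2$. So the cubics in $\Omega$ without a root in $[-4,-2]$ form two regions
\[
\DD=\{t_2<-4,\ -2<t_3<0\},\qquad \PP=\{t_1<-4,\ -2<t_2<0\}.
\]
Both are convex in the coordinates $\log r_i$. We have $b<0$ on $\DD$ and $b>0$ on $\PP$.

\begin{lem}\label{lem:omega}
If a cubic $p$ has a root in $(-4,-2)$, no object of class $v$ is semistable. Up to an even shift, a semistable $E$ of class $v$ satisfies $E\in\SS(p)$ for $p\in\DD$, and $E[1]\in\SS(p)$ for $p\in\PP$. If $t_2\geq0$, no ideal sheaf of class $v$ is stable.
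\end{lem}
\begin{proof}
For $b\neq0$ we have $\pr v{p/(x-t_i)}=-8b/((t_i+2)(t_i+4))$, and the number of roots in $(-4,-2)$ is even. For $b=0$ the three values are $0$, $-2a-8$ and $-4a-8$. Now \eqref{eq:pos} gives the first two claims.

For the last one we may assume, by openness, that $p$ is a cubic. A stable ideal sheaf has phase in $\frac12+\Z$, greater than $-2$, and less than that of $\OO$. If $t_2\geq0$, then $r_1r_2r_3=1/2$ forces $t_1>0$ or $t_1<-4$. In the first case $\OO$ has phase less than $-3/2$. In the second case $\OO$ has phase at most $-1/2$, while $b>0$ forces the ideal sheaf to have phase $-1/2$. Both are contradictions.
\end{proof}

\section{Walls on the Side of the Hilbert Scheme}

In this section $p\in\DD$. We first show that semistable objects lie in $\Coh^{-2}$. This requires a sharpening of the Bayer--Macr\`i--Toda inequality for semicircles whose left endpoint is just above an integer.

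\begin{lem}\label{lem:rigid}
Let $F$ be tilt semistable along a semicircle with endpoints $\rho_0<\omega_0$. Assume
\[
\omega_0\geq3,\qquad 0<\rho_0\leq\min\{\tfrac35,\tfrac3{20}\omega_0\},\qquad 0<\pr F{x(x-\omega_0)}\leq\tfrac9{10}\omega_0.
\]
Then $\pr F{x^2(x-\omega_0)}<0$.
\end{lem}
\begin{proof}
For a class $w$ as in \eqref{eq:tiltclass} with $\rho>0$, put
\[
D=\pr w{x(x-\omega)}=\gamma'\rho(\omega-\rho),\qquad \Phi=\pr w{x^2(x-\omega)}=\rho D-6e,
\]
and $\theta=\Phi/D\leq\rho$ when $D>0$. Assume that $F$ has $\theta\geq0$. Shrink its semicircle. Whenever the current object is about to become unstable, replace it by one of its two factors, chosen with $D>0$ and with $\theta$ at least as large. This is possible because $D$ and $\Phi$ are additive, and $D=0$ implies $\Phi\leq0$. We claim that throughout this process
\begin{equation}\label{eq:inv}
\theta\geq\omega_0-\omega,\quad \rho(\omega_0-\theta)\leq\rho_0\omega_0,\quad (D/\omega)^2(\omega_0-2\theta)\leq(\tfrac9{10})^2\omega_0,\quad \rho<\tfrac15\omega_0.
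\end{equation}
These hold at the start. A replacement preserves them, as it fixes $\rho$ and $\omega$ and does not increase $D$.

Suppose \eqref{eq:inv} holds at some moment. Then $\theta\leq\rho\leq\frac54\rho_0\leq\min\{\frac34,\frac3{16}\omega_0\}$ and $\omega\geq\frac45\omega_0$. Since $(1-2z)^{-1/2}\leq1+\frac32z$ on $[0,\frac15]$, we get $D\leq\frac9{10}\omega(1+\frac{3\theta}{2\omega_0})$. Therefore
\[
D<2(\omega-\rho)\quad\text{and}\quad D<\omega+1.
\]
Take moments at $0$. Then $w_1=\gamma\omega-\gamma'\rho\geq-D/(\omega-\rho)>-2$. If $w_1=-1$, then $D\geq\omega-\rho$, and the odd integer $w_2=D-\omega$ lies in $(-1,1)$. This is absurd, so $w_1\geq0$.

Denote the derivative with respect to $-\omega$ by a dot. Until the next replacement,
\[
\dot D=w_1,\qquad \dot\theta=1+\frac{(\omega-\theta)w_1}D\geq1,\qquad
\dot\rho=\frac{\gamma}{\gamma'}=\frac\rho\omega\Bigl(1+\frac{(\omega-\rho)w_1}D\Bigr)\leq\frac\rho\omega\,\dot\theta.
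\]
So the first inequality in \eqref{eq:inv} persists. The second and third persist because
\[
\frac{\dot\rho}\rho\leq\frac{\dot\theta}{\omega_0-\theta},\qquad
\frac{\dot D}D+\frac1\omega=\frac{\dot\theta-1}{\omega-\theta}+\frac1\omega\leq\frac{\dot\theta}{\omega_0-2\theta}.
\]
The fourth persists by continuity, since $\rho\leq\frac3{16}\omega_0$. This proves the claim.

Each replacement lowers $\Delta$, so there is a last object. It has $\Delta=\gamma\gamma'(\omega-\rho)^2>0$, because $w_1\geq0$ and $D>0$. Its semicircles therefore shrink to a point. This contradicts $\omega-\rho\geq\frac35\omega_0$.
\end{proof}

\begin{prop}\label{prop:twoterm}
Let $E\in\SS(p)$ have class $v$. Then $E\in\Coh^{-2}$, and all Harder--Narasimhan slopes of $H^{-1}(E)$ are less than $-2$.
\end{prop}
\begin{proof}
For $\beta\in[t_2,t_3)$ there is a triangle $G_\beta[1]\to E\to F_\beta$ with $G_\beta,F_\beta\in\Coh^\beta$. Since $E\in\AA_q$ for all interlacing $q$, every subobject $G'$ of $G_\beta$ and every quotient $F'$ of $F_\beta$ satisfy
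\begin{equation}\label{eq:signs}
\pr{G'}{q}\leq0\leq\pr{F'}{q}\quad\text{for } q=(x-s_1)(x-s_2),\ s_1\in[t_1,t_2],\ s_2\in[\beta,t_3].
\end{equation}
The sheaf $H=H^{-1}(G_\beta)=H^{-2}(E)$ is torsion free with slopes at most $t_1$. The sheaf $K_\beta=H^0(G_\beta)$ is the part of $H^{-1}(E)$ with slopes greater than $\beta$, including the torsion.

\emph{Step 1: $K_\beta$ has dimension at most one.}
The object $G_\beta$ is a subobject of $G_{t_2}$ in $\Coh^{t_2}$, so $\pr{G_\beta}{(x-t_1)(x-t_2)}\leq0$. We have $(x-t_2)(x-\beta)=(x-t_1)(x-t_2)-(\beta-t_1)(x-t_2)$ and $[F_\beta]=v+[G_\beta]$. Thus \eqref{eq:signs} yields
\begin{equation}\label{eq:G}
(\beta-t_1)\bigl(\rk H\cdot(t_2-\mu(H))+\pr{K_\beta}{x-t_2}\bigr)\leq\beta t_2-8.
\end{equation}
Put $m=-t_2>4$. By \eqref{eq:pos} we have $\pr v{(x-t_2)^2(x-t_3)}\leq0$, that is, $-t_3\leq16(m-3)/(m^2-8)$. Since $3m^2-40m+136>0$, it follows that
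\begin{equation}\label{eq:35}
t_2t_3-8\leq\frac{8(m-2)(m-4)}{m^2-8}<\tfrac35(m-2)<\tfrac35(t_3-t_1).
\end{equation}
So the bracket in \eqref{eq:G} is less than $3/5$ for $\beta$ near $t_3$. Hence the torsion of $H^{-1}(E)$ has dimension at most one. For $\beta$ slightly below $-2$ the bracket is less than $2$, whereas a sheaf $K_\beta$ of positive rank would contribute more than $\beta-t_2>2$. Thus, from such a $\beta$ up to $t_3$, the sheaf $K_\beta$ is the torsion of $H^{-1}(E)$, and $G=G_\beta$ and $F=F_\beta$ are constant. If $H=0$, then $G$ has infinite tilt slope, so $G=0$ and we are done. Assume $H\neq0$.

\emph{Step 2: the class of $G$.}
Let $H_1\subset H$ be a saturated stable subsheaf of maximal slope $k\leq t_1$. We know that $\rk H\cdot(t_2-\mu(H))<3/5$. Also $H_1[1]\subset G_{t_2}$, so $\pr{H_1}{(x-t_1)(x-t_2)}\geq0$. Now \eqref{eq:disc} gives $\Delta(H_1)<1$, hence $\Delta(H_1)=0$. The double dual of $H_1$ is then a stable projectively flat bundle \cite{BS94}, so it has rank one. Therefore $k$ is an integer with $k\leq-5$ and $0<t_2-k<3/5$.

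The integer $\pr G{x-k}=\rk H\cdot(k-\mu(H))$ lies in $[0,1)$, so it vanishes. Consequently $\pr G{(x-k)^2}\leq\rk H\cdot(t_1-k)(t_2-k)<1$, and this integer is at most zero. We obtain
\[
\pr F{x-\beta}\geq|k|,\qquad \pr F{(x-k)(x-\beta)}\leq k\beta-8.
\]
For $\beta$ near $t_3$, inequality \eqref{eq:35} and $t_3>-2$ give $k\beta-8<D_0:=\min\{2|k|-8,\frac35|k|\}$.

\emph{Step 3: contradiction.}
Fix $\beta$ near $t_3$ and let $\alpha$ be small. Let $F'$ be the last Harder--Narasimhan factor of $F$ for $\nu_{\alpha,\beta}$, and write its class as in \eqref{eq:tiltclass}. Every $s_1\in(t_1,t_2)$ is a root of an interlacing $q$ with $q(\beta)=-\alpha^2$, and all Harder--Narasimhan factors of $F$ lie in $\AA_q$. Hence $\rho\geq t_2$, and $F'$ is a quotient of $E$ in $\AA_q$. In particular $\pr{F'}p\geq0$.

Since $\nu_{\alpha,\beta}(F')\leq\nu_{\alpha,\beta}(F)$, we have, as $\alpha\to0$,
\[
\rho-k\leq\frac{\pr F{(x-k)(x-\beta)}}{\pr F{x-\beta}}+o(1),\qquad \omega\to\beta,\qquad \gamma'(\omega-\rho)\leq\frac{\omega-\rho}{\beta-\rho}\pr F{x-\beta}.
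\]
So for small $\alpha$ we get $\omega<t_3$, $\rho-k<D_0/|k|$ and $\gamma'(\rho-k)(\omega-\rho)<D_0$. As $p(\omega)<0$, the inequality $\pr{F'}p\geq0$ forces $\gamma'>0$ and
\[
6e\leq\gamma'(\rho-t_1)(\rho-t_2)(t_3-\rho)\leq\gamma'(\rho-k)^2(\omega-\rho).
\]
The last step holds for $\beta$ close enough to $t_3$, because $\rho-t_2\leq(1-(t_2-k))(\rho-k)$. It says that $\pr{F'}{(x-k)^2(x-\omega)}\geq0$. But $\omega-k>|k|-2$, so $F'(-k)$ satisfies the hypotheses of Lemma \ref{lem:rigid}. To see this, use $D_0=2$ for $k=-5$ and $D_0=\frac35|k|$ for $k\leq-6$. This is a contradiction.
\end{proof}

For the rest of this section moments are taken at $\beta=-2$. Those of $v$ are $(1,2,-4,8)$. With $y=x+2$, write
\[
p=(y+n_1)(y+n_2)(y-\tau)=y^3+Sy^2+S'y-\tau n_1n_2,
\]
where $n_1>n_2>2$, $\tau>0$ and $S=n_1+n_2-\tau=-a$. The equation $\pr vp=0$ gives $\tau n_1n_2>(n_1-2)(n_2-2)$.

\begin{lem}\label{lem:rankzero}
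Let $F\in\Coh^{-2}$ be tilt semistable with $w_1=1$ and $w_2=-j\leq-3$. Assume that $F$ pairs non-negatively with $p$, with $y(y+n_2)$ and with $(y-\tau)(y+n_2)$. Then $F$ has rank zero, and $S>3j-1$.
\end{lem}
\begin{proof}
We have $j\leq n_2$, and $w_0\geq0$ because $\Delta=1+jw_0\geq0$. By \eqref{eq:bmt},
\[
0\leq\pr Fp\leq(n_1-j)(n_2-j)-\tau(n_1+n_2-j)-w_0\tau n_1n_2.
\]
Hence $w_0=0$. The third hypothesis now reads $n_2-\tau\geq j$, so $S>2j$. Moreover $S'\leq(S+\tau)(S-3\tau)/4<S^2/4$. Therefore $0\leq\pr Fp<(1+3j^2)/4-jS+S^2/4$. This says $(S-2j)^2>j^2-1$, and the claim follows.
\end{proof}

\begin{prop}\label{prop:D}
The walls in $\DD$ are four disjoint rays, namely the parts of $W_2,\dots,W_5$ with $b<0$. They cut $\DD$ into five regions with moduli spaces $M_1,\dots,M_5$. On each ray, strictly semistable objects have exactly two stable factors. On $W_2$ these are $\II_L(-1)$ and $\OO_V(-3)$.
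\end{prop}
\begin{proof}
Let $E\in\SS(p)$ have class $v$, and let $T\subset E$ be the maximal subobject in $\Coh^{-2}$ with $w_1=0$. By Proposition \ref{prop:twoterm} it is a sheaf of dimension at most one. We claim that $T=0$. Otherwise put $d=\ch_2(T)$. Then $\pr Tp=w_3(T)+2dS\leq0$. So $d\geq1$, and $E/T$ has $w_2=-4-2d$ and $w_3\geq8+2dS$.

Suppose that $E/T$ is tilt semistable for arbitrarily small $\alpha$. Then \eqref{eq:bmt} gives $S\leq4+d$. But \eqref{eq:signs} gives $\pr{E/T}{(y-\tau)(y+n_2)}\geq0$, which implies $S>4+2d$.

So for some small $\alpha<1$ the object $E/T$ has two Harder--Narasimhan factors $F_1,F_2$, both with $w_1=1$. Their second moments are odd integers $i$ and $-j$ with $j-i=4+2d$. Comparing slopes gives $i+j>\alpha^2(2\rk F_1-1)$. If $j\leq1$, then $i\leq-3$, so $\Delta(F_1)\geq0$ forces $\rk F_1\geq0$, contradicting this inequality. Thus $j\geq3$. As in Step 3 above, $F_2$ is a quotient of $E$ in $\AA_q$, so Lemma \ref{lem:rankzero} applies to it. Hence $\rk F_1=1$ and $-j<i\leq1$. Adding the bounds for the third moments, we obtain
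\[
(j-4-i)(3j-1)<2dS\leq i^2+\tfrac14(1+3j^2)-8.
\]
If $i=1$, then $j\geq7$, and the left side exceeds the right side by $(9j^2-64j+47)/4>0$. If $i\leq-1$, the same difference is smallest at $i=-1$, where it equals $(j-3)(9j-13)/4\geq0$. This contradiction proves $T=0$.

Now let $E$ be a direct sum of at least two stable objects. Since $T=0$, there are two summands $F_1,F_2$, both tilt semistable with $w_1=1$. Label them so that $w_2(F_2)=-j\leq-3$. By Lemma \ref{lem:rankzero}, $F_2$ has rank zero and $a<1-3j$. Then $\Delta(F_1)=5-j$ gives $j\in\{3,5\}$. These are the two cases classified in the proof of \cite[Theorem 2.1]{GLS}. If $j=3$, then $(F_1,F_2)=(\II_L(-1),\OO_V(-3))$, and $\pr{F_1}p=b-a-3$. If $j=5$, then $F_1=\II_Z(-1)$ with $Z$ of length $l\leq2$, and $\pr{F_1}p=b-3a-3-6l$. So $p$ lies on one of $W_2,\dots,W_5$.

Decreasing $a$ along these lines adds to $p$ a positive multiple of $x^2+7x+8$ for $j=3$, or of $x^2+9x+8$ for $j=5$. The bound on $a$ gives $t_1<-6$, respectively $t_1<-9$. The added quadratic is thus positive near $t_1$ and negative on $[-4,-2]$, so we stay in $\DD$. Hence the four sets are rays. By \cite[Corollary 4.1]{GLS} each contains a point where the corresponding pair is stable. The pair stays stable along the ray, since three factors never occur. The rays are disjoint, and they are closed in the disc $\DD$ because semistability is closed. So they cut $\DD$ into five regions, which are those visited by the path of \cite{GLS}.
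\end{proof}

\section{Walls on the Side of Stable Pairs}

We begin with the line at infinity.

\begin{lem}\label{lem:infinity}
Let $p=x^2+(6+\kappa)x+8\in\Omega$. For $\kappa<0$ there are no semistable objects of class $v$. For $0<\kappa<3$, strictly semistable objects occur only at $\kappa=1$, and they have two stable factors. At points of $\PP$ near a point with $\kappa>3$, the semistable objects are the complexes $[\OO\to F]$ of stable pairs.
\end{lem}
\begin{proof}
Here $p=q$, and the semistable objects are the $E$ with $E[1]\in\AA_q$. Such an $E$ is an extension of $T[-1]$ by $G$, where $T$ is a sheaf of finite length $l$, and $G$ is tilt semistable of class $v+l[\OO_Q]$ along the semicircle of $q$. The inequality $e\geq0$ reads $6l\leq8\kappa$, so $\kappa\geq0$.

Let $0<\kappa<3$. If $l>0$, then $G$ violates \eqref{eq:bmt} at $\beta=-2$, so it is destabilized on that vertical line. By \cite[Lemma 2.3]{GLS} this happens at $\kappa=1$, with factors having $(w_0,w_1,w_2)=(1,1,-1)$ and $(0,1,-3)$. Their third moments are at most $1$ and $7$, contradicting $w_3(G)=8+6l$. Thus $l=0$, and all stable factors are tilt semistable with $w_1\geq1$. The claim follows from \cite[Theorem 2.1]{GLS}.

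If $\kappa>3$, the semicircle meets the line $\beta=-1$, where $w_1(G)=1$. So $G$ is semistable for all $\alpha$, which means that it is an ideal sheaf. Each proper subobject of $E[1]$ of phase one is zero dimensional or has zero dimensional quotient. Hence $E$ is stable at nearby points of $\PP$ if $\Hom(\OO_Q,E[1])=0$ for all $Q$, and unstable otherwise. This characterizes stable pairs \cite[Section 6]{Bay09}.
\end{proof}

In the rest of this section $p\in\PP$. By a \emph{factor} we mean an object $F$ such that $F[1]$ is a stable factor of $E[1]\in\SS(p)$, where $E$ has class $v$. Subobjects and quotients are taken in $\SS(p)[-1]$. Put
\[
A=\OO(-1),\qquad B=\OO_L(-1)[-1],\qquad C=\OO_V(-3).
\]

\begin{lem}\label{lem:I}
Let $t_2\leq-1<t_3$. At most two factors of $E$ differ from $A$. If there are two, then $b=a+3$. In this case the factors have classes $[\II_L(-1)],[C]$, or else $a=0$ and they have classes $[A],[B],[C]$.
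\end{lem}
\begin{proof}
We have $0<b\leq3a+3$, so $a>-1$. Take moments at $-1$; those of $v$ are $(1,1,-7,25)$. By \eqref{eq:pos}, for a factor $F\neq A$ the integers $-\frac12\pr F{(x+1)(x+4)}$ and $-\frac12\pr F{(x+1)(x+2)}$ are positive. They add up to $2$ and $3$, respectively. So there are at most two such factors. If there are two, say $F$ and $G$, then $(w_1,w_2)$ is $(0,-2)$ for $F$ and $(1,-5)$ for $G$.

Lemma \ref{lem:minimal} applies to both with $q=(x+4)(x+1)$. If $t_2=-1$, we first perturb $p$, keeping it orthogonal to the factor, so that $p(-1)<0$. From $\Delta\geq0$ we see that both ranks are non-negative. Together with the multiplicity of $A$ they add up to one. Inequality \eqref{eq:bmt} at $-4$ gives $w_3(G)\leq19$ if $\rk G=0$, and $w_3(G)\leq16$ if $\rk G=1$. It also gives $w_3(F)\leq7$ if $\rk F=1$. If $\rk F=0$, then $\pr Fp=0$ says $w_3(F)=6-2a<8$. As $6$ divides $w_3(F)$, we have $w_3(F)\leq6$ in both cases. The sum is $25$, so $w_3(F)=6$, $w_3(G)=19$ and $\rk G=0$. Hence $[G]=[C]$, and $\pr Gp=0$ says $b=a+3$. If $\rk F=0$, then $a=0$.
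\end{proof}

In particular, the part of $W_2$ with $a>0$ is joined to the ray in $\DD$ by an arc on which three factors never occur. So the factors there are again $\II_L(-1)$ and $\OO_V(-3)$.

\begin{lem}\label{lem:II}
There are no strictly semistable objects for $-1<t_2<0<t_3$, that is, in $\CC_6$.
\end{lem}
\begin{proof}
Here $p(-5)>0$, so $x(x+1)$ and $x(x+5)$ interlace $p$. The integers $i=-\frac12\pr F{x(x+1)}$ and $j=-\frac12\pr F{x(x+5)}=i-2\ch_1(F)$ are positive on factors, and each has total $4$. Suppose there are several factors.

If one of them has $\ch_1>0$, then $(i,j)=(3,1)$, and its moments at $0$ are $(r,1,-7,w_3)$. Lemma \ref{lem:minimal} with $q=(x+5)x$ gives $r\geq0$ and $w_3\leq35+4/(5r+1)$. Since $w_3\equiv1\pmod6$, we get $w_3\leq37$. Then $\pr Fp=w_3-34+a-b-8ar\leq3+a-b<0$, which is absurd.

So all factors have $\ch_1=0$, and this holds at every point of $\CC_6$. Such classes remain orthogonal to $p$ when $b$ varies. A factor that is stable for one $b$ in the chamber is therefore stable for all of them, since a decomposition would persist on both sides. Decrease $b$ to $3a+3$. There each of our factors is semistable and has a factor other than $A$. Lemma \ref{lem:I} gives $a=0$, a contradiction.
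\end{proof}

Now let $t_3<0$. Comparing phases with line bundles and using Serre duality, we see that every factor satisfies $H^i(F)=0$ for $i\neq2$. Since $\chi(v)=1$, all factors but one have $\chi(F)=0$. Their classes have the form $-g\delta_{-3}+r\delta_{-2}+s\delta_{-1}$ with integers $g,r,s$. Put $\pi_k=p(-k)/p(-2)$. We combine $\pr Fp=0$ with \eqref{eq:pos} at $t_2$, applied to $F$ and to the sum of the other factors. This gives
\begin{equation}\label{eq:box}
r+s\pi_1=g\pi_3,\qquad 0\leq\frac{g\pi_3}{3+t_2}+\frac{s\pi_1}{1+t_2}\leq\frac4{4+t_2}\qquad(t_2\neq-1).
\end{equation}

\begin{lem}\label{lem:III}
There are no strictly semistable objects for $t_3\leq-1$. This region lies in $\{b<a+3\}$.
\end{lem}
\begin{proof}
We have $r_2,r_3\leq1/3$. Hence $r_1>3$, that is, $t_1>-5$. Also
\[
p(-3)/p(-4)=\tfrac18\textstyle\prod(1+r_i)>\tfrac1{16}(1+r_2^{-1})(1+r_3^{-1})\geq1,
\]
so $\pi_3>2$ and $b<a+3$. Comparing phases with $\OO(-1)$ and $\OO(-5)$ shows that $H^*(F(1))=0$ for every factor, except possibly $F=\OO(-1)[-1]$. That object has $\chi(F(1))=-1$, while $\chi(v(1))=0$, so it does not occur. Thus a factor with $\chi(F)=0$ has $s=0$ and $g\neq0$. By \eqref{eq:box}, the integer $r=g\pi_3$ lies strictly between $2$ and $3$. So there is no such factor.
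\end{proof}

\begin{lem}\label{lem:IV}
For $-1<t_2<t_3<0$, strictly semistable objects occur only if $b=a+3$.
\end{lem}
\begin{proof}
Choose a monic cubic $p'$ with one root in each of $(-1,t_2)$, $(t_2,t_3)$ and $(t_3,0)$. Then $p-p'$ is a positive multiple of a monic $q$ interlacing both. The heart of $\sigma_{p',q}$-phases in $(\frac12,\frac32]$ contains $\OO(k)$ and $\OO(k-4)[3]$ for $0\leq k\leq3$. So its objects $X$ satisfy $H^i(X(-k))=0$ for $i\neq0$ and these $k$. It is therefore Beilinson's heart, and it contains $E[2]$. Thus $F\mapsto\bigoplus_{k=0}^3H^2(F(-k))^\vee$ identifies semistable objects with graded $R$-modules in degrees $0,\dots,3$ that have $\theta=0$, and all of whose submodules have $\theta\leq0$. Here $\theta(M)=\sum\theta_k\dim M_k$ is the pairing with $p$, so
\[
\theta_0=-8a,\quad\theta_1=15+17a-b,\quad\theta_2=2b-12a-12,\quad\theta_3=3a+3-b.
\]
The class $v$ has dimension vector $(1,4,8,12)$. From $r_2,r_3<1/2$ we get $t_1>-6$, so $-3/4<a<0$. Moreover $\theta_1=p(1)-4p(0)>0$ and $\theta_3=-p(-1)<0$.

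Suppose there are several factors. Let $M$ be the one with $M_0\neq0$, and let $(1,h_1,h_2,h_3)$ be the Hilbert function of the submodule generated by $M_0$. If $h_1\leq2$, Macaulay's bound gives $h_3\leq h_2\leq h_1$, or else $(h_1,h_2)=(2,3)$ and $h_3\leq4$. Then $\theta$ of this submodule is at least one of $-8a$, $6$, $12+8a$, $6+2a$. All of these are positive, so $h_1\geq3$.

Any other factor $M'$ has dimension vector $(0,g,d_2,d_3)$ with $g\leq1$ and $d_2=4g-r$. If $g=0$, then \eqref{eq:box} gives $d_2\leq4(1+t_2)/(4+t_2)<1$, and $\theta_3\neq0$ gives $M'=0$. So $g=1$, there are just two factors, and $M_0$ generates $M_1$. Note that
\begin{equation}\label{eq:theta}
\theta(0,1,2,2)=b-a-3,\qquad\theta(0,1,2,3)=2a<0,\qquad\theta(0,1,3,5)=-6-4a<0.
\end{equation}

Assume $\theta_2<0$. Then neither module has a simple quotient in degree $2$ or $3$, so both are cyclic. As $M$ has dimension vector $(1,3,8-d_2,12-d_3)$, we get $d_2,d_3\geq2$. If $d_2\geq3$, Macaulay's bound for $M$ gives $d_3\geq5$, so $\theta(M')<0$. Hence $d_2=2$, and Macaulay's bound for $M'$ gives $d_3\leq3$. By \eqref{eq:theta} we have $d_3=2$ and $b=a+3$.

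Assume $\theta_2\geq0$, that is, $\pi_1\geq1/4$. Since $\pi_1<\frac34(1+t_2)/(2+t_2)$, we get $t_2>-1/2$ and $a>-3/16$. Hence $b\geq6+6a>a+3$, and $3/2<\pi_3<2$. Now \eqref{eq:box} reads
\[
\pi_3\frac{4+2t_2}{3+t_2}-\frac{4+4t_2}{4+t_2}\leq r\leq\pi_3\frac{4+2t_2}{3+t_2}.
\]
This gives $1<r<8/3$, so $d_2=2$. By \eqref{eq:theta}, the equation $\theta(M')=0$ would require $2<d_3<3$.
\end{proof}

It remains to examine the point $p_0=x(x+1)(x+5)$, where $(a,b)=(0,3)$. For $p$ near $p_0$ put $\vartheta(F)=\pr{F[1]}p$, so that
\begin{equation}\label{eq:vartheta}
\vartheta(A)=3a+3-b,\qquad\vartheta(B)=-2a,\qquad\vartheta(C)=b-a-3.
\end{equation}
An object of class $v$ is stable at $p$ exactly when it is semistable at $p_0$ and its proper non-zero subobjects have $\vartheta<0$. The convex region $\{0<b<3a+3\}$ is cut by $W_2$ into two parts. By Lemmas \ref{lem:infinity} and \ref{lem:I}, they belong to the chambers $\CC_1$ and $\CC_2$ of $M_1$ and $M_2$. By \cite{GLS}, the objects stable in both are exactly the ideal sheaves of complete intersections. These have no non-zero map to $A$.

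\begin{prop}\label{prop:vertex}
The stable objects of class $v$ at $p_0$ are the ideal sheaves of complete intersections. The strictly semistable ones are the iterated extensions of $A$, $B$ and $C$, for arbitrary $L$ and $V$.
\end{prop}
\begin{proof}
At $p_0$, a factor $F$ has $H^i(F(1))=0$ for $i<0$ and $i\geq3$. Hence $\dim\Ext^1(A,F)\geq-\chi(F(1))$. We go through the cases allowed by Lemma \ref{lem:I}.

Suppose the factors are one object $F$ and $k\geq1$ copies of $A$. Then $\chi(F(1))=-k$. Form an extension $E$ of $A^k$ by $F$ from $k$ independent classes. Every non-zero subobject of $E$ contains $F$. So $E$ is stable in both $\CC_1$ and $\CC_2$, although it maps to $A$. This is impossible.

If the classes are $[\II_L(-1)]$ and $[C]$, the factors remain stable on $W_2$ for small $a>0$. So the first one is $\II_L(-1)$. But this sheaf maps to $A$ and is not stable at $p_0$.

So the classes are $[A],[B],[C]$. The factor $F$ of class $[B]$ has $\chi(F(1))=-1$. A non-split extension of $A$ by $F$ is stable on $W_2$ for small $a>0$, and so is the factor of class $[C]$. These two objects are therefore $\II_L(-1)$ and $\OO_V(-3)$, and $F\cong B$. All $L$ and $V$ occur, by homogeneity and because $\II_L(-1)\oplus\OO_V(-3)$ is semistable at $p_0$.

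An object that is stable at $p_0$ is stable in $\CC_1$ and $\CC_2$. Conversely, by \eqref{eq:vartheta}, an object stable in both chambers has neither $B$ nor $C$ as a quotient. It does not map to $A$ either, so it is stable at $p_0$.
\end{proof}

\section{The Moduli Spaces}

The moduli spaces in the chambers are proper algebraic spaces \cite{PT19}. Up to and including Proposition \ref{prop:M6}, the constructions below make sense on $\P^N$ for every $N\geq3$.

Consider complexes in degrees $-1,0,1$ of the form
\begin{equation}\label{eq:complex}
\OO(-4)\oplus\OO(-3)\xrightarrow{\left(\begin{smallmatrix}\ell&\eta\\u&\mu\\f&g\end{smallmatrix}\right)}\OO(-3)\oplus\OO(-2)^{2}\oplus\OO(-1)\xrightarrow{(h\ \ \lambda\ \ \xi)}\OO(-1).
\end{equation}
Here $\xi,\eta$ are scalars, $\lambda,\mu$ are pairs of linear forms, and $u$ is a pair of quadrics. We require $\lambda_1,\lambda_2$ to be independent, and set $L=\{\lambda=0\}$ and $V=\{\ell=0\}$. The scheme $Y$ of such complexes is defined by
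\[
\eta h+\lambda\cdot\mu+\xi g=0,\qquad\ell h+\lambda\cdot u+\xi f=0.
\]
The collection $\OO(-4),\dots,\OO(-1)$ is strong exceptional. So the endomorphism complex of \eqref{eq:complex} computes its $\Ext$-algebra, and $Y$ is smooth over the deformation space of each of its points. The equations are linear in $\mu$ and $u$, and $\lambda\cdot\mu$ and $\lambda\cdot u$ run through $I_{L,2}$ and $I_{L,3}$. Hence, up to smooth factors, the deformation space is given by
\begin{equation}\label{eq:local}
\eta\bar h+\xi\bar g=0,\qquad\bar\ell\bar h+\xi\bar f=0.
\end{equation}
A bar denotes restriction to $L$, and the variables are $\xi$, $\eta$ and the coefficients of $\bar\ell,\bar h,\bar g,\bar f$.

Using Koszul resolutions, we represent an iterated extension of $A,B,C$ by a block triangular complex \eqref{eq:complex} with $\ell\neq0$ and $\mu=(\lambda_2,-\lambda_1)$. The other entries are the extension classes
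\begin{gather*}
\xi\in\Ext^1(A,B)=\C,\qquad\eta\in\Ext^1(B,C)=\C,\qquad\bar g\in\Ext^1(B,A)=H^0(\OO_L(2)),\\
f|_V\in\Ext^1(C,A)=H^0(\OO_V(3)),\qquad\bar h\in\Ext^1(C,B).
\end{gather*}
The last group is $H^0(\OO_L(2))$ if $L\subset V$, and zero otherwise. Also $\Ext^1(A,C)=0$. At a point of $Y$ with $\xi=0$ there is a non-zero map from $A$, so the object is not a complete intersection ideal. At a point with $\xi\eta\neq0$, the complex reduces to $\OO(-4)\to\OO(-2)^2$, given by the pair of quadrics
\[
U=\eta u-\ell\mu.
\]

Let $G_0$ be the Grassmannian of pencils of quadrics. The pencils $\ell\langle\lambda_1,\lambda_2\rangle$ form a smooth subvariety $Z_1$, the complement of the complete intersections. Sending a first order deformation $U'$ of $\ell(\lambda_2,-\lambda_1)$ to $\lambda\cdot U'$ identifies the normal space of $Z_1$ with $I_{L,3}/\ell I_{L,2}$. Let $G_1$ be the blow up of $G_0$ in $Z_1$. The subspaces $\P(\ell R_2/\ell I_{L,2})$ with $L\subset V$ form a smooth subvariety $Z_2\subset G_1$. Let $G_2$ be the blow up of $G_1$ in $Z_2$.

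\begin{lem}\label{lem:limit}
Consider an arc in $Y$ with $\xi\eta\neq0$ at its general point, centered at a triangular complex. Put $c=\ell h+\xi f$ if $\eta=0$ at the center, or $c=\eta f-\ell g$ if $\xi=0$ there. If $c\notin\ell I_{L,2}$, then the pencil $U$ tends to the point $(V,L,[c])$ of $G_1$.
\end{lem}
\begin{proof}
At the center $\eta u=0$, so $U=-\ell(\lambda_2,-\lambda_1)$. In the first case put $\lambda'=(-\mu_2,\mu_1)$, so that $\lambda'\cdot U=\eta\,\lambda'\cdot u$. In the second case put $\lambda'=\lambda$, so that $\lambda'\cdot U=-\xi(\eta f-\ell g)$. In both cases $\lambda'\cdot U=z^k\lambda'\cdot U'$, where $z$ is the parameter and $\lambda'\cdot U'$ specializes to a non-zero multiple of $c$. Hence $U=\ell'(\lambda_2',-\lambda_1')+z^kU'$ for a family of linear forms $\ell'$. The first term is an arc in $Z_1$, and the second has normal direction $c$.
\end{proof}

Suppose the principal component is smooth and Lemma \ref{lem:limit} applies at all its boundary points. Then the closure of the graph of its rational map to $G_1$ projects bijectively onto it. So this map is a morphism, by Zariski's main theorem. We will combine this with Moishezon's theorem \cite{Moi67}, \cite[Theorem 4.6]{GLS}: a birational morphism of smooth proper algebraic spaces is a blow up if its exceptional locus is irreducible and has smooth image.

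For example, let $N=3$. The boundary points of $M_2$ are the classes $[f]$ in the projectivization of $\Ext^1(C,\II_L(-1))=I_{L,3}/\ell I_{L,2}$, and we recover $M_2\cong G_1$. Such an object maps to $A$ exactly when $f\in\ell R_2$. The second center in \cite{GLS} is seven dimensional and consists of objects with a quotient $\II_Z(-1)\subset A$. So it equals $Z_2$, and $\Hilb_1^{4t}\cong G_2$.

\begin{prop}\label{prop:M6}
Theorem B (6) holds.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:infinity} and \ref{lem:II} and \cite[Theorem 2.7]{PT09}, $M_6$ is the space of stable pairs. In $\CC_6$ we have $\vartheta(A),\vartheta(B)<0$. So an extension of $A,B,C$ is stable exactly when $C$ is its only simple quotient. Distinguishing whether $A$ is a subobject, we find three types of points.
\begin{enumerate}
\item[(i)] Ideal sheaves of complete intersections.
\item[(ii)] Extensions of $C$ by $\II_L(-1)$ with class $f\notin\ell R_2$. These are the ideals $(\ell\lambda_1,\ell\lambda_2,f)$. Here $\xi=1$ and $\eta=g=h=0$.
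\item[(iii)] Non-split extensions of $K$ by $A$, where $K$ is a non-split extension of $C$ by $B$. Here $\xi=\eta=0$, $\bar h\neq0$ and $L\subset V$.
\end{enumerate}
In type (iii) we may take $\ell=\lambda_1$ and $u=(-h,0)$. The object $K$ is equivalent to the datum of $V$ and $Z=\{\lambda_2=h=0\}\subset V$. The map $(f,g)\mapsto(hg+\lambda_2f)|_V$ identifies $\Ext^1(K,A)$ with $H^0(\II_{Z/V}(4))$. So these points correspond bijectively to the flags $Z\subset S\subset V$ with $S$ a quartic. For $N=3$ the flags form a $\P^{12}$-bundle.

Where $\xi\neq0$, the scheme \eqref{eq:local} is smooth and $\eta$ is a coordinate. So the points of types (i) and (ii) are smooth points of the principal component. Near a point of type (iii), write $\bar g=g_0\bar h+g'$ and $\bar f=f_1\bar h+f'$, with $g',f'$ in fixed complements to the multiples of $\bar h$. Then \eqref{eq:local} becomes
\[
\eta=-\xi g_0,\qquad\bar\ell=-\xi f_1,\qquad\xi g'=0,\qquad\xi f'=0.
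\]
This is a transversal union of two smooth branches. The branch $\xi=0$ consists of points of type (iii), and the other is the closure of its complement. Hence there are two smooth components. The bijection from the flag bundle to the second one is an isomorphism, by Zariski's main theorem. The intersection is given by the linear conditions that $\bar h$ divide $\bar g$ and $\bar f$. So it is an irreducible divisor in the principal component.

Lemma \ref{lem:limit} gives a morphism from the principal component to $G_1$, with $c=f$ in type (ii) and $c=\ell h$ in type (iii). It maps types (i) and (ii) bijectively to $G_1\setminus Z_2$, and it maps the intersection onto $Z_2$. Thus the principal component is $G_2$.
\end{proof}

For the rest of this section $N=3$.

\begin{prop}\label{prop:M8}
Theorem B (8) holds.
\end{prop}
\begin{proof}
In $\CC_8$ we have $\vartheta(A),\vartheta(C)<0$, so stability means that $B$ is the only simple quotient. As $\Ext^1(A,C)=0$, the object $A$ is then a subobject. So the points other than complete intersections are the non-split extensions of $K'$ by $A$, where $K'$ is the non-split extension of $B$ by $C$. They have $\xi=h=u=0$ and $\eta\neq0$. The cubic $c=\eta f-\ell g$ identifies $\Ext^1(K',A)$ with $R_3/\ell I_{L,2}\cong\C^{13}$.

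Eliminating $\bar h$ turns \eqref{eq:local} into $\xi\bar c=0$. Hence there are two smooth components meeting transversally. One is the $\P^{12}$-bundle $\xi=0$. The principal one meets it where $c\in I_{L,3}$. By Lemma \ref{lem:limit} it maps bijectively, and so isomorphically, to $G_1$.
\end{proof}

\begin{prop}\label{prop:M7}
Theorem B (7) holds.
\end{prop}
\begin{proof}
In $\CC_7$ we have $\vartheta(B),\vartheta(C)>0$, so stability means that $A$ is the only simple subobject. Then $\xi=0$, and $E/A$ is $K$, $K'$ or $B\oplus C$. These points form two irreducible families, namely $\{h=u=0\}$ and $\{\eta=0,\ L\subset V\}$. They share dense open subsets with the second components of $M_8$ and $M_6$. Thus $M_7$ has three generically reduced components of the stated dimensions. The two families meet where $E/A=B\oplus C$ and $L\subset V$. Such a point is given by $(L\subset V,[\bar g],[f|_V])$, so this locus is irreducible of dimension $5+2+9=16$.

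The points with $\eta\neq0$ are those of $M_8$ with $c\notin\ell R_2$. At the others $\bar g\neq0$, since $B$ is not a subobject. Near such a point write $\bar h=\tau\bar g+h'$ and $\bar f=f_1\bar g+f'$, with $h'$ and $f'$ in two dimensional complements. Then \eqref{eq:local} gives $\xi=-\tau\eta$ and leaves six equations
\begin{equation}\label{eq:six}
\eta h'=0,\qquad\tau(\bar\ell\bar g-\eta\bar f)+\bar\ell h'=0.
\end{equation}
The closure of $\{\xi\neq0\}$ is $\{h'=f'=0,\ \bar\ell=\eta f_1\}$, which is smooth. So the reduced principal component is smooth, and Lemma \ref{lem:limit} maps it to $G_1$. Away from $\{\eta=0\}$ this map is a bijection onto $G_1\setminus Z_2$. The divisor $\{\eta=0\}$ consists of the points where $L\subset V$ and $\bar g$ divides $\bar h$ and $\bar f$. It is irreducible, and $c=-\ell g$ maps it onto $Z_2$. Hence the principal component is $G_2$.

Finally, take a point of the $16$-dimensional locus with $f'\neq0$. Near it, the zero set of \eqref{eq:six} is $\{\tau=h'=0\}\cup\{\eta=\bar\ell=0\}$. These are two subspaces of codimension three, defined by disjoint sets of coordinates. The radical ideal of their union needs nine generators, and \eqref{eq:six} has only six. So $M_7$ is non-reduced at this point, and hence along the whole locus.
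\end{proof}

\begin{proof}[Proof of Theorem A]
Emptiness was shown in Lemmas \ref{lem:omega} and \ref{lem:infinity}. On $W_1$ the object $\OO(-2)^2\oplus\OO(-4)[1]$ is semistable. The rest of $\Omega$ consists of $\DD$, $\PP$ and the points at infinity with $\kappa>0$. In $\PP$, the locus $t_2=-1$ is the part of $W_5$ with $a>-4/7$, and the locus $-1<t_2<t_3=0$ is $W_7$. By Proposition \ref{prop:D} and Lemmas \ref{lem:infinity}--\ref{lem:IV}, there are no strictly semistable objects outside the seven walls.

The region of Lemma \ref{lem:III} is connected and adjoins $\CC_1$, so it is part of $\CC_1$. The region of Lemma \ref{lem:IV} is given by $a<0$, $b>3a+3$ and the condition that $p$ be negative somewhere on $(-1,0)$. Since $p_0<0$ on $(-1,0)$, it is star-shaped about $p_0$ and fills a sector there. So $\CC_7$ and $\CC_8$ are connected, and there are at most eight chambers. By Theorem B and \cite{GLS}, no two of them have the same stable objects. Hence there are exactly eight, and all listed walls are actual walls. Complete intersections are stable in $\CC_1,\dots,\CC_5$ by \cite{GLS}, and in the other chambers by Proposition \ref{prop:vertex}.
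\end{proof}

\section{Intersections of Two Quadrics in $\P^N$}\label{sec:higher}

We first explain why the Hilbert scheme has to be replaced. In $\P^4$ the relevant Hilbert polynomial is $2t^2+2t+1$. Let $S$ be a smooth quartic surface in a hyperplane $V$. The union of $S$ with a conic outside $V$ that meets $S$ in two points has this Hilbert polynomial. So does the union of $S$ with a general conic in $V$ and six isolated points. Neither scheme is equidimensional, so neither is a limit of complete intersections. The first has $h^0(\OO)=1$, while every small deformation of the second has isolated points. Hence this Hilbert scheme has at least three components.

\begin{lem}\label{lem:pairs}
Let $N\geq3$. The complexes $E=[\OO\to F]$ of the stable pairs in Theorem C are exactly the objects of types (i), (ii) and (iii) on $\P^N$. The sheaves $F$ are Cohen--Macaulay.
\end{lem}
\begin{proof}
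Put $M=\bigoplus_kH^0(F(k))$. First let $N=3$, so that $E$ has the form \eqref{eq:complex}. Then $H^2(E(k))=0$ for $k\geq1$, and $H^0(E(k))=H^1(E(k))=0$ for $k\leq0$. So $M$ has the Hilbert function $1,4,8,12,\dots$ of a complete intersection. It is Cohen--Macaulay of regularity at most two. Deleting the generator of degree zero from its minimal free resolution leaves a minimal complex of sums of $\OO(-4),\dots,\OO(-1)$ representing $E$. Such a complex is unique. So it is \eqref{eq:complex}, with the summands joined by a non-zero $\xi$ or $\eta$ cancelled.

For $N>3$, restriction to a general hyperplane $\{z=0\}$ gives a stable pair with module $M'$, and an injection $M/zM\to M'$. Thus $\dim M_k\leq\sum_{i\leq k}\dim M_i'$. By induction, $M'$ has the Hilbert function of a complete intersection. So both sides equal the Hilbert polynomial of $F$ for $k\gg0$. This forces $M/zM=M'$, and $M$ also has the Hilbert function of a complete intersection. Therefore $M$ is Cohen--Macaulay, and its minimal resolution restricts to the minimal resolution on a general $\P^3$.

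If the restriction has type (i) or (ii), then $M$ is cyclic, and the Hilbert--Burch theorem shows that $E$ has the same type. If it has type (iii), then $E$ is a complex \eqref{eq:complex} with $\xi=\eta=0$ and with $\ell,\mu,\bar h$ non-zero. The equation $\lambda\cdot\mu=0$ allows us to take $\mu=(\lambda_2,-\lambda_1)$. The resulting extension by $A$ does not split, because its restriction does not. So $E$ has type (iii).

Conversely, types (i) and (ii) are ideals of Cohen--Macaulay subschemes of codimension two. In type (iii), normalize $\ell=\lambda_1$ and $u=(-h,0)$. The row $(-f,0,g,\ell)$ defines a map $E\to\OO$. Its cone is the cokernel of
\[
\begin{pmatrix}h&\lambda_2\\-f&g\end{pmatrix}\colon\OO_V(-3)\oplus\OO_V(-2)\to\OO_V(-1)\oplus\OO_V .
\]
The determinant $hg+\lambda_2f$ is non-zero on $V$, so this sheaf is pure. The cokernel of the section is $\OO_Z(-1)$, so we obtain a stable pair. All three types have class $2[\OO(-2)]-[\OO(-4)]$.
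\end{proof}

\begin{proof}[Proof of Theorem C]
A pair and its complex $E$ have the same deformations, by the following form of the argument in \cite[Theorem 2.7]{PT09}. Let $Z$ be the support of $H^1(E)$, which has codimension at least three. Away from $Z$, a deformation of $E$ over an Artin ring is a flat family of torsion free sheaves of rank one with trivial determinant. It therefore maps to $\OO$, lifting the given map \cite[Lemma 6.13]{Kol90}. Since $F$ is Cohen--Macaulay, the cohomology sheaves of $E^\vee$ are $\OO$ in degree zero and a pure sheaf of codimension two in degree one. So $H^i_Z(E^\vee)=0$ for $i\leq1$, and the map extends over $Z$. It is unique up to a unit, because $\Hom(E,\OO)=\C$. Its cone is a flat deformation of $F$.

Thus \eqref{eq:local} describes the space of stable pairs locally, and Lemma \ref{lem:pairs} lists its points. Apart from properness, these are the only facts used in the proof of Proposition \ref{prop:M6} after the list (i)--(iii). That proof shows that there are two smooth components, namely $G_2$ and the flag bundle, and that they meet transversally along the exceptional divisor over $Z_2$.
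\end{proof}

\begin{thebibliography}{BMT14}
\bibitem[AG23]{AG23} S. Alaoui Soulimani, M. G. Gulbrandsen, \emph{Bridgeland stability conditions and skew lines on $\P^3$}, arXiv:2308.03820.
\bibitem[AV99]{AV99} D. Avritzer, I. Vainsencher, \emph{The Hilbert scheme component of the intersection of two quadrics}, Comm. Algebra 27 (1999).
\bibitem[Bay09]{Bay09} A. Bayer, \emph{Polynomial Bridgeland stability conditions and the large volume limit}, Geom. Topol. 13 (2009).
\bibitem[BMS16]{BMS16} A. Bayer, E. Macr\`i, P. Stellari, \emph{The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds}, Invent. Math. 206 (2016).
\bibitem[BMT14]{BMT14} A. Bayer, E. Macr\`i, Y. Toda, \emph{Bridgeland stability conditions on threefolds I}, J. Algebraic Geom. 23 (2014).
\bibitem[Bri08]{Bri08} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).
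\bibitem[BS94]{BS94} S. Bando, Y.-T. Siu, \emph{Stable sheaves and Einstein--Hermitian metrics}, in Geometry and Analysis on Complex Manifolds, World Scientific, 1994.
\bibitem[FT21]{FT21} S. Feyzbakhsh, R. P. Thomas, \emph{An application of wall-crossing to Noether--Lefschetz loci}, Q. J. Math. 72 (2021).
\bibitem[GLS]{GLS} P. Gallardo, C. Lozano Huerta, B. Schmidt, \emph{Families of elliptic curves in $\P^3$ and Bridgeland stability}, arXiv:1609.08184.
\bibitem[JLMM]{JLMM} M. Jardim, J. Lo, A. Maciocia, C. Martinez, \emph{Higher rank DT/PT wall-crossing in Bridgeland stability}, arXiv:2503.20008.
\bibitem[JM22]{JM22} M. Jardim, A. Maciocia, \emph{Walls and asymptotics for Bridgeland stability conditions on threefolds}, \'Epijournal G\'eom. Alg\'ebrique 6 (2022).
\bibitem[Kol90]{Kol90} J. Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. 32 (1990).
\bibitem[LeP93]{LeP93} J. Le Potier, \emph{Syst\`emes coh\'erents et structures de niveau}, Ast\'erisque 214 (1993).
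\bibitem[Li25]{Li25} C. Li, \emph{A real reduction of the manifold of Bridgeland stability conditions}, arXiv:2506.21995.
\bibitem[Mac14]{Mac14} E. Macr\`i, \emph{A generalized Bogomolov--Gieseker inequality for the three-dimensional projective space}, Algebra Number Theory 8 (2014).
\bibitem[Moi67]{Moi67} B. Moishezon, \emph{On $n$-dimensional compact complex varieties with $n$ algebraically independent meromorphic functions}, Amer. Math. Soc. Transl. 63 (1967).
\bibitem[MY25]{MY25} S. Ma, S. Yang, \emph{Quintic genus 2 curves, stable pairs and wall-crossing}, arXiv:2509.20076.
\bibitem[PT09]{PT09} R. Pandharipande, R. P. Thomas, \emph{Curve counting via stable pairs in the derived category}, Invent. Math. 178 (2009).
\bibitem[PT19]{PT19} D. Piyaratne, Y. Toda, \emph{Moduli of Bridgeland semistable objects on 3-folds and Donaldson--Thomas invariants}, J. Reine Angew. Math. 747 (2019).
\bibitem[Rez21]{Rez21} F. Rezaee, \emph{Geometry of canonical genus four curves}, arXiv:2107.14213.
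\bibitem[Sch15]{Sch15} B. Schmidt, \emph{Bridgeland stability on threefolds: some wall crossings}, arXiv:1509.04608.
\bibitem[VA92]{VA92} I. Vainsencher, D. Avritzer, \emph{Compactifying the space of elliptic quartic curves}, in Complex Projective Geometry, London Math. Soc. Lecture Note Ser. 179, 1992.
\end{thebibliography}

\end{document}
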